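\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}
\def\Nqn{\mathcal{N}_{q,n}}
\def\vt{\mathbf{t}}\def\vs{\mathbf{s}}\def\vu{\mathbf{u}}\def\vv{\mathbf{v}}
\def\vw{\mathbf{w}}\def\vx{\mathbf{x}}\def\vy{\mathbf{y}}\def\vz{\mathbf{z}}
\def\ve{\mathbf{e}}\def\vg{\mathbf{g}}\def\vh{\mathbf{h}}
\def\vZ{\mathbf{Z}}\def\vS{\mathbf{S}}
\def\tv{d_{\mathrm{TV}}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\newcommand{\nS}[1]{\left\|#1\right\|_{\vS}}

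\begin{document}

\title{Identification Over Noisy Permutation Channels\\ With an Arbitrary Transition Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study message identification over the noisy permutation channel, which shuffles the transmitted vector uniformly at random and passes it through a discrete memoryless channel with transition matrix $U$. Sarkar and Dey found the identification capacity when $U$ is strictly positive and has full rank, with a polylogarithmic gap between their bounds on the logarithm of the message size. We determine the exact order of this logarithm for every $U$. It is
$$\Phi_n=n^{\gamma}(\log n)^{\kappa},\qquad \gamma=\max_S\frac{r(S)+\beta(S)-2}{2}.$$
Here $S$ ranges over the nonempty sets of input symbols, $r(S)$ is the rank of their rows, and $\beta(S)$ is the number of connected components of their support graph. The integer $\kappa$ is the length of a longest chain of maximizers satisfying a rank condition, and it can be positive. We show that $L$ messages can be identified with vanishing error if and only if $\log L=o(\Phi_n)$, and that the sum of the two error probabilities is forced to $1$ if and only if $\log L/\Phi_n\to\infty$. For a strictly positive matrix of rank $r$ we get $\Phi_n=n^{(r-1)/2}$, which proves a conjecture of Sarkar and Dey. The converses rest on a partition of the input compositions into $O(\Phi_n)$ cells, inside which the output distributions are close in total variation. We also show that the largest message size is of order $\Phi_n$ for deterministic identification and for reliable communication. In particular, the communication capacity of every noisy permutation channel is $\gamma$.
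\end{abstract}

\section{Introduction}

In the identification problem of JaJa~\cite{jaja} and Ahlswede and Dueck~\cite{AD}, the receiver has one message in mind and only has to decide whether that message was sent. Rejecting the true message is a Type-I error, and accepting a wrong one is a Type-II error. Over a discrete memoryless channel (DMC), randomized encoders can identify doubly exponentially many messages, and the second-order exponent is the Shannon capacity~\cite{AD,HV}.

A noisy permutation channel~\cite{makur} combines a DMC $U$ with a uniformly random reordering of the $n$ transmitted symbols. It models multipath routing and DNA-based storage. Only polynomially many messages can be communicated over it, so rates are normalized by $\log n$. Makur~\cite{makur} showed that the rate $(r-1)/2$ is achievable, where $r$ is the rank of $U$. Tang and Polyanskiy~\cite{TP} proved that this is the capacity when $U$ is strictly positive, and they also solved block diagonal, erasure and Z-channels. Feng, Lv, Li and Jin~\cite{FLLJ} recently determined the message size up to a constant factor for strictly positive $U$. To our knowledge, no capacity formula was known for a general matrix with zero entries.

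Identification over permutation channels was introduced by Sarkar and Dey, first without noise~\cite{SD1} and then with noise~\cite{SD2}. For a $q\times q$ matrix, they showed that $L$ messages can be identified if $\log L=o((n/\log n)^{(r-1)/2})$. For strictly positive $U$, they proved a strong converse when $\log L$ grows faster than $n^{(q-1)/2}(\log n)^{1+(q-1)(q-2)/2}$. These bounds differ by a power of $\log n$ if $r=q$ and by a power of $n$ if $r<q$, and the converse does not apply if $U$ has a zero entry. They conjectured that the identification capacity of every strictly positive $U$ is $(r-1)/2$.

In this paper we close these gaps for all $U$. We associate with $U$ a half-integer $\gamma$ and an integer $\kappa$, and prove that for any fixed positive error probabilities with sum less than $1$, the largest message size $L^*$ satisfies
$$\log L^*=\Theta(\Phi_n),\qquad \Phi_n=n^\gamma(\log n)^\kappa .$$
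We give necessary and sufficient conditions both for vanishing error and for the strong converse, and we find the dependence of $\log L^*$ on a small Type-II error probability up to a logarithmic factor. For strictly positive $U$, the order is $n^{(r-1)/2}$ with no logarithm. In general the logarithm is unavoidable: there is a $3\times3$ matrix with $\Phi_n=n\log n$.

We also consider deterministic encoders. For both identification and reliable communication, the largest message size is $\Theta(\Phi_n)$. This gives the communication capacity of every noisy permutation channel, together with a strong converse.

The main difficulty comes from the zeros of $U$. They allow the encoder to control the amount of noise in each direction by using some symbols rarely, so that input symbols may be used on many different scales. We describe these scales by two chains of subspaces, one for the directions in which the mean output can move and one for the directions of the noise. A basis adapted to both chains turns the covering and packing problems into counts of boxes. The best choices of scales give the factor $n^\gamma$, and the number of such choices gives $(\log n)^\kappa$.

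Several ingredients come from earlier work. We follow~\cite{SD2} in passing to compositions and grouping them into cells with similar output distributions, an approach that descends from channel resolvability~\cite{HV}. The expression $(r+\beta-2)/2$ appears in~\cite{TP} for block diagonal matrices. Identification codes are built from communication codes as in~\cite{AD}, and one of our converses uses Alon's rank argument~\cite{alon}. Bounding a total variation distance through the smoothness of a common summand is a standard device, see for example~\cite{BX}. Covers of sums of independent categorical vectors, with rows that are not fixed in advance, are studied in~\cite{DKT}.

Section~\ref{sec:setup} sets up the problem, Section~\ref{sec:known} recalls earlier results, and Section~\ref{sec:main} states ours. Sections~\ref{sec:ach} and~\ref{sec:conv} derive the main theorem from two propositions. Sections~\ref{sec:profiles} and~\ref{sec:change} develop the tools for these propositions, which are proved in Sections~\ref{sec:partition} and~\ref{sec:code}. Section~\ref{sec:det} treats deterministic encoding, and Section~\ref{sec:conclusion} concludes.

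\section{Notations and Problem setup}\label{sec:setup}

\subsection{General notations and definitions}

We write $[i:j]=\{i,\dots,j\}$, and take logarithms to base $2$. The unit vectors are $\ve_y$, the point mass at $\vv$ is $\delta_\vv$, and $*$ denotes convolution. The total variation distance is $\tv(P,Q)=\frac12\sum_x|P(x)-Q(x)|$. It is jointly convex, and it does not increase when both arguments are convolved with the same distribution. The \emph{composition} of a vector lists the number of occurrences of each symbol in it. The set of compositions of vectors in $[1:q]^n$ is $\Nqn$.

The letters $c$ and $C$ denote positive constants that depend only on $U$ and may change from line to line. The constants in $\Theta(\cdot)$ may also depend on the error probabilities.

\subsection{Noisy permutation channel}

Let $U=(u_{a,y})$ be a stochastic matrix with input alphabet $\cX=[1:q]$, output alphabet $\cY=[1:d+1]$, and rows $\vu_a$. The two alphabets may have different sizes. We assume throughout that $r=\rank U\ge2$, since otherwise the output is independent of the input. The channel $\Sigma_{n,U}$ permutes $\vx\in\cX^n$ uniformly at random and then applies $U$ independently to each symbol.

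Let $\mathrm{M}_{(m,\vu)}$ be the multinomial distribution with $m$ trials and probability vector $\vu$. If the input has composition $\vt$, then the output composition has distribution
$$W_\vt=\mathrm{M}_{(t_1,\vu_1)}*\cdots*\mathrm{M}_{(t_q,\vu_q)},$$
with mean $\vt U$. We use this notation for every nonnegative integer vector $\vt$. Given its composition, the output is uniform over the vectors of that composition. We may therefore regard codewords as elements of $\Nqn$.

A \emph{communication code} consists of $M$ codewords and $M$ disjoint decoding sets. Let $M^*(n,\epsilon)$ be the largest $M$ for which the maximal error probability can be made at most $\epsilon$. The rate is $\log M/\log n$.

\subsection{Identification codes}

\begin{definition}
An identification (ID) code with $L$ messages consists of distributions $Q_1,\dots,Q_L$ on $\Nqn$ and functions $P_1,\dots,P_L:\cY^n\to[0,1]$. Message $i$ is encoded by a sample from $Q_i$. Decoder $j$ accepts the output $\vy$ with probability $P_j(\vy)$. Let $f_j(\vt)$ be the probability that decoder $j$ accepts when $\vt$ is sent. The code is an $(n,L,\lambda_1,\lambda_2)$ ID code if, for all $i\ne j$,
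$$\sum_\vt Q_j(\vt)f_j(\vt)\ge1-\lambda_1,\qquad \sum_\vt Q_i(\vt)f_j(\vt)\le\lambda_2 .$$
The encoder is deterministic if every $Q_i$ is a point mass. The decoders are deterministic if every $P_j$ takes values in $\{0,1\}$.
\end{definition}

Since $f_j(\vt)$ is the expectation under $W_\vt$ of a function with values in $[0,1]$, we have
\begin{equation}\label{eq:ftv}
|f_j(\vt)-f_j(\vt')|\le\tv(W_\vt,W_{\vt'}).
\end{equation}
Let $L^*(n,\lambda_1,\lambda_2)$ be the largest size of an ID code, and let $L^*_{\det}(n,\lambda_1,\lambda_2)$ be the largest size with a deterministic encoder. Let $\lambda^*(n,L)\le1$ be the infimum of $\lambda_1+\lambda_2$ over codes with $L$ messages. The identification rate is $\log\log L/\log n$. A capacity is the supremum of the rates achievable with vanishing error.

\subsection{Two parameters of the transition matrix}

For a nonempty $S\subseteq\cX$, let $r(S)$ be the rank of the rows $\{\vu_a:a\in S\}$, and let $\cY(S)=\bigcup_{a\in S}\supp(\vu_a)$. The \emph{support graph} of $S$ is the bipartite graph on $S$ and $\cY(S)$ in which $a$ and $y$ are adjacent if $u_{a,y}>0$. Let $\beta(S)$ be its number of connected components. For $S\subseteq T$, let $r(T|S)$ be the rank of the submatrix of $U$ with rows in $T$ and columns outside $\cY(S)$. This rank is $0$ if there are no such columns.

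\begin{definition}\label{def:param}
Put
$$\gamma(S)=\frac{r(S)+\beta(S)-2}{2},\qquad \gamma=\max_{S\neq\emptyset}\gamma(S),$$
and call $S$ \emph{optimal} if $\gamma(S)=\gamma$. Write $S\prec T$ if $S\subset T$ and
$$r(T)-r(S)=r(T|S)\ge1 .$$
Let $\kappa\ge0$ be the largest integer for which there are optimal sets $T_0\prec T_1\prec\dots\prec T_\kappa$. Finally, put $\Phi_n=n^\gamma(\log n)^\kappa$.
\end{definition}

Thus $S\prec T$ means that $T$ has larger rank than $S$, and that the whole increase is visible on outputs which $S$ cannot produce. Taking $S=\cX$ shows that $\gamma\ge(r-1)/2\ge1/2$.

\section{Background and known results}\label{sec:known}

We recall the closest earlier results for comparison. Our proofs do not use them.

\begin{theorem}[\cite{makur,TP,FLLJ}]
The communication capacity is at least $(r-1)/2$. If $U$ is strictly positive, then equality holds, and $M^*(n,\epsilon)=\Theta(n^{(r-1)/2})$. If $U$ is block diagonal with $\beta$ strictly positive blocks, then the capacity is $(r+\beta-2)/2$.
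\end{theorem}

\begin{theorem}[\cite{SD2}]\label{thm:SD}
Let $U$ be a $q\times q$ matrix. If $\log L_n=o((n/\log n)^{(r-1)/2})$, then $\lambda^*(n,L_n)\to0$. If $U$ is strictly positive and
$$\frac{\log L_n}{n^{(q-1)/2}(\log n)^{1+(q-1)(q-2)/2}}\to\infty,$$
then $\lambda^*(n,L_n)\to1$.
\end{theorem}

For the noiseless channel, \cite{SD1} proves achievability when $\log L_n=o(n^{q-1})$ and a strong converse when $\log L_n/n^{q-1}\to\infty$. For $\log L_n=Rn^{q-1}$ with $R$ fixed, it excludes error probabilities that decay as a power of $n$.

\section{Main results}\label{sec:main}

\subsection{Identification over $\Sigma_{n,U}$ using stochastic encoding}

\begin{theorem}[Stochastic encoding]\label{thm:main}
Let $U$ be any transition matrix of rank at least $2$. Let $n_i\to\infty$ and $L_i\ge2$ be sequences of integers.
\begin{enumerate}[label=(\roman*)]
\item \emph{Exact order:} If $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2<1$, then $\log L^*(n,\lambda_1,\lambda_2)=\Theta(\Phi_n)$.
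\item \emph{Vanishing error:} $\lambda^*(n_i,L_i)\to0$ if and only if $\log L_i/\Phi_{n_i}\to0$.
\item \emph{Strong converse:} $\lambda^*(n_i,L_i)\to1$ if and only if $\log L_i/\Phi_{n_i}\to\infty$.
\item \emph{Small Type-II error:} For each $\lambda_1\in(0,1)$ there are $c',C'>0$, depending only on $U$ and $\lambda_1$, such that for $0<\lambda_2\le(1-\lambda_1)^2/32$ and all sufficiently large $n$,
$$c'\lambda_2^2\,\Phi_n\le\log L^*(n,\lambda_1,\lambda_2)\le C'\lambda_2^2\log(1/\lambda_2)\,\Phi_n .$$
\end{enumerate}
The same statements hold if the decoders are required to be deterministic.
\end{theorem}

{\it Proof outline of Theorem~\ref{thm:main}:} We show that the channel behaves like a noiseless channel with about $\Phi_n$ symbols. It carries $\Omega(\Phi_n)$ messages with any fixed error probability (Proposition~\ref{prop:pack}), and its inputs fall into $O(\Phi_n)$ cells of nearly indistinguishable compositions (Proposition~\ref{prop:cover}).

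To see where $\gamma$ comes from, suppose that the symbols of $S$ are each used about $n$ times and the others are not used. The mean output moves over distances of order $n$ in $r(S)-1$ directions. The total count in each component of the support graph is received exactly, so $\beta(S)-1$ of these directions are noiseless. The other $r(S)-\beta(S)$ directions carry noise of order $\sqrt n$. This leaves about $n^{\gamma(S)}$ distinguishable inputs. We prove that using several scales at once never gives more than a constant times $n^\gamma$ inputs for any one choice of the scales. Along a chain $T_0\prec\dots\prec T_\kappa$, however, $\kappa$ scales can be varied without loss, and the receiver can read them off. Each contributes a factor $\log n$.

\begin{corollary}\label{cor:cap}
The identification capacity of every noisy permutation channel is $\gamma$. If $U$ is strictly positive, then $\Phi_n=n^{(r-1)/2}$ and the identification capacity is $(r-1)/2$.
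\end{corollary}

\begin{IEEEproof}
The first claim follows from part (ii). If $U$ is strictly positive, then $\beta(S)=1$ and $\cY(S)=\cY$ for all $S$. Hence $\gamma=(r-1)/2$, and $S\prec T$ never holds.
\end{IEEEproof}

\begin{remark}
The corollary proves the conjecture of~\cite{SD2}. Theorem~\ref{thm:main} improves both halves of Theorem~\ref{thm:SD}, already for the binary symmetric channel. For the noiseless channel, part (ii) removes the assumption of power-law error decay from the converse in~\cite{SD1}.
\end{remark}

\subsection{Identification and communication over $\Sigma_{n,U}$ using deterministic encoding}

\begin{theorem}[Deterministic encoding]\label{thm:det}
Let $U$ be any transition matrix of rank at least $2$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Identification:} If $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2<1$, then $L^*_{\det}(n,\lambda_1,\lambda_2)=\Theta(\Phi_n)$.
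\item \emph{Communication:} For every $\epsilon\in(0,1)$, $M^*(n,\epsilon)=\Theta(\Phi_n)$. The same holds for the average error probability. In particular, the communication capacity is $\gamma$, and the strong converse holds.
\end{enumerate}
\end{theorem}

\begin{example}[Block diagonal matrices]
Suppose that $U$ has $\beta$ strictly positive diagonal blocks. The optimal sets are those of rank $r$. They meet every block, so $\cY(S)=\cY$ and $\kappa=0$. Thus $\Phi_n=n^{(r+\beta-2)/2}$. The noiseless channel has $\Phi_n=n^{q-1}$.
\end{example}

\begin{example}[Zigzag channel]
Let $\supp(\vu_a)=\{a,a+1\}$ for $a<q$, and let $\vu_q=\ve_q$. The bounds of~\cite{TP} are not always tight for such channels. Here $r(S)=|S|$, and $\beta(S)$ is the number of maximal intervals in $S$. So $r(S)+\beta(S)\le q+1$, with equality exactly when $S$ contains $1$ and $q$ and omits no two consecutive symbols. Such sets have $\cY(S)=\cY$. Therefore $\Phi_n=n^{(q-1)/2}$.
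\end{example}

\begin{example}[Logarithmic factors]
Let $q=2k+1$. Take the noiseless rows $\ve_1,\dots,\ve_{k+1}$ and the noisy rows $\frac13(\ve_j+\ve_{j+1}+\ve_{k+1+j})$, $j\in[1:k]$. Adding a noiseless row to a set raises its rank and does not lower $\beta$, so every optimal set contains all of them. After that, each noisy row raises the rank by one, lowers $\beta$ by one, and reaches a new output. Hence $\gamma=\kappa=k$ and $\Phi_n=(n\log n)^k$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}: achievability}\label{sec:ach}

We use the following proposition, which is proved in Section~\ref{sec:code}.

\begin{proposition}\label{prop:pack}
For each $\epsilon\in(0,1)$ and all sufficiently large $n$, there is a communication code with at least $c\,\epsilon^{d/2}\Phi_n$ codewords and maximal error probability at most $\epsilon$. Its decoder depends only on the output composition. The probability that all $n$ output symbols are equal tends to $0$, uniformly over the codewords.
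\end{proposition}

For a communication code, let $P(m'|m)$ be the probability of decoding $m'$ when $m$ is sent.

\begin{lemma}\label{lem:ach1}
Let $\lambda_1,\lambda_2\in(0,1)$. For all sufficiently large $n$, there is an $(n,L,\lambda_1,\lambda_2)$ ID code with deterministic decoders and $\log L\ge c\,\lambda_1^{d/2}\lambda_2^2\,\Phi_n$.
\end{lemma}

\begin{IEEEproof}
Take the code of Proposition~\ref{prop:pack} with $\epsilon=\lambda_1$, and let $M$ be its size. At least $M/2$ messages $m'$ satisfy $\sum_mP(m'|m)\le2$. Put $s=\lceil4/\lambda_2\rceil\le5/\lambda_2$ and $b=\lfloor M/(2s)\rfloor$, and form $b$ disjoint groups of $s$ such messages.

For $i\in[1:L]$ and $l\in[1:b]$, choose $m_{i,l}$ uniformly from group $l$, all independently. Let $\cU_i=\{m_{i,1},\dots,m_{i,b}\}$. Encoder $i$ sends a uniform element of $\cU_i$, and decoder $j$ accepts if the decoded message lies in $\cU_j$. The Type-I error probability is at most $\lambda_1$.

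For $i\ne j$, decoder $j$ accepts message $i$ with probability $\frac1b\sum_lZ_l$, where $Z_l=\sum_{m\in\cU_i}P(m_{j,l}|m)$. Given $\cU_i$, the $Z_l$ are independent, lie in $[0,2]$, and satisfy $\sum_l\E Z_l\le b/s\le\lambda_2b/4$. Since $e^{z/2}\le1+z$ on $[0,2]$, Markov's inequality gives
$$\Pr\Big(\sum_lZ_l>\lambda_2b\Big)\le e^{-\lambda_2b/2}\,e^{\lambda_2b/4}=e^{-\lambda_2b/4}.$$
For $L=\lfloor e^{\lambda_2b/8}\rfloor$, a union bound over the $L(L-1)$ ordered pairs shows that some choice has Type-II error probability at most $\lambda_2$. Finally, $\log L\ge\lambda_2^2M/80-2$, and $M\to\infty$.
\end{IEEEproof}

The next lemma reaches any constant multiple of $\Phi_n$. Its decoders cancel the noise by inverting the matrix of decoding probabilities.

\begin{lemma}\label{lem:ach2}
For every $R>0$ there is $\theta>0$ such that, for all sufficiently large $n$, some ID code with deterministic decoders has $\log L\ge R\,\Phi_n$ and $\lambda_1+\lambda_2\le1-\theta$.
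\end{lemma}

\begin{IEEEproof}
Take the code of Proposition~\ref{prop:pack} with $\epsilon=1/4$. Keep $4b$ codewords, where $b\ge c\,\Phi_n$, and assign all other outputs to the first message. The matrix $P$ with $(m,m')$ entry $P(m'|m)$ is stochastic, with diagonal entries at least $3/4$. In the operator norm on $\ell_\infty$ we have $\|I-P\|\le1/2$, and so $\|P^{-1}\|\le2$.

Fix an integer $s>4$. A Hamming ball of radius less than $b/2$ in $[1:s]^b$ has at most $2^bs^{b/2}$ words. Greedy selection thus gives at least $(\sqrt s/2)^b$ words at mutual distance at least $b/2$. These words are the ID messages. We choose $s$ so large that $b\log(\sqrt s/2)\ge R\,\Phi_n$.

For a word $x$, put $\phi_l=2\pi x_l/s$. Let $\xi_x\in[-1,1]^{4b}$ be the concatenation of the blocks $(\cos\phi_l,-\cos\phi_l,\sin\phi_l,-\sin\phi_l)$, $l\in[1:b]$. Encoder $x$ chooses a codeword according to the probability vector $(\mathbf 1+\xi_x)/(4b)$. When $m'$ is decoded, decoder $x$ accepts with probability $\frac12+\frac14(P^{-1}\xi_x)_{m'}$, which lies in $[0,1]$. It therefore accepts message $x'$ with probability
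$$\frac12+\frac{\langle\mathbf 1+\xi_{x'},\xi_x\rangle}{16b}=\frac12+\frac1{8b}\sum_{l=1}^b\cos\frac{2\pi(x_l-x'_l)}{s}.$$
This equals $5/8$ if $x'=x$. Otherwise it is at most $5/8-3\theta$, where $\theta=(1-\cos(2\pi/s))/48$.

It remains to remove the randomness of the decoders. Every composition class other than those of the constant vectors has at least $n$ elements, and the output is uniform within its class. Accepting a suitable subset of each such class reproduces the required acceptance probability within $1/n$. Constant outputs have probability $o(1)$. For large $n$, each error probability thus increases by at most $\theta$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}: converse}\label{sec:conv}

The converses follow from the next proposition, which is proved in Section~\ref{sec:partition}.

\begin{proposition}\label{prop:cover}
For $\delta\in(0,1)$ and $n\ge4q$, the set $\Nqn$ can be partitioned into $N\le C\delta^{-2(q+d)}\Phi_n$ cells so that $\tv(W_\vt,W_{\vt'})\le\delta$ whenever $\vt$ and $\vt'$ lie in the same cell.
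\end{proposition}

Given such a partition and an ID code, let $\hat Q_i\in\mathbb R^N$ list the probabilities of the cells under $Q_i$.

\begin{lemma}\label{lem:conv1}
If $n\ge4q$, $\theta\in(0,1)$ and $\lambda_1+\lambda_2\le1-\theta$, then every $(n,L,\lambda_1,\lambda_2)$ ID code has $\log L\le C\theta^{-2(q+d)}\log(3/\theta)\,\Phi_n$.
\end{lemma}

\begin{IEEEproof}
Take $\delta=\theta/4$, and pick a point $\vt_k$ in the $k$th cell. By~\eqref{eq:ftv}, for $i\neq j$,
$$\tfrac12\|\hat Q_j-\hat Q_i\|_1\ge\sum_k\big(\hat Q_j(k)-\hat Q_i(k)\big)f_j(\vt_k)\ge1-\lambda_1-\lambda_2-2\delta\ge\theta/2 .$$
The open $\ell_1$ balls of radius $\theta/2$ around the $\hat Q_i$ are therefore disjoint. They lie in the ball of radius $1+\theta/2$ around the origin. Comparing volumes gives $L\le(1+2/\theta)^N$.
\end{IEEEproof}

For small $\lambda_2$ we use a form of Alon's bound~\cite{alon}. His argument is reproduced in Appendix~\ref{app:rank}.

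\begin{lemma}\label{lem:alon}
Let $G$ be a real $L\times L$ matrix of rank at most $N$, with $G_{ii}=1$ and $|G_{ij}|\le\mu$ for $i\ne j$, where $0<\mu\le1/4$. Then $\log L\le2\lceil12\mu^2N\rceil\log(1/\mu)$.
\end{lemma}

\begin{lemma}\label{lem:conv2}
The upper bound in Theorem~\ref{thm:main}(iv) holds.
\end{lemma}

\begin{IEEEproof}
Take $\delta=(1-\lambda_1)/4$. Let $\cE_j$ be the union of the cells that contain some $\vt$ with $f_j(\vt)\ge2\delta$. Then $f_j<2\delta$ outside $\cE_j$, and $f_j\ge\delta$ on $\cE_j$ by~\eqref{eq:ftv}. Hence
$$Q_j(\cE_j)\ge1-\lambda_1-2\delta=2\delta,\qquad Q_i(\cE_j)\le\lambda_2/\delta\quad(i\ne j).$$
Put $G_{ij}=Q_i(\cE_j)/Q_j(\cE_j)$. Row $i$ of $G$ is a linear function of $\hat Q_i$, so $\rank G\le N$. Apply Lemma~\ref{lem:alon} with $\mu=\lambda_2/(2\delta^2)=8\lambda_2/(1-\lambda_1)^2\le1/4$. The rounding in that lemma is absorbed for large $n$, because $\Phi_n\to\infty$.
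\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemmas~\ref{lem:ach1} and~\ref{lem:conv1}, and part (iv) from Lemmas~\ref{lem:ach1} and~\ref{lem:conv2}.

For part (ii), suppose that $\log L_i=o(\Phi_{n_i})$. Lemma~\ref{lem:ach1} gives $\limsup\lambda^*(n_i,L_i)\le2\lambda$ for every $\lambda\in(0,1)$. Conversely, suppose that $\lambda^*(n_i,L_i)\to0$. Part (iv) with $\lambda_1=1/2$ gives $\limsup\log L_i/\Phi_{n_i}\le C'\lambda_2^2\log(1/\lambda_2)$ for every small $\lambda_2$, and we let $\lambda_2\to0$.

For part (iii), Lemmas~\ref{lem:ach2} and~\ref{lem:conv1} show that $\lambda^*(n_i,L_i)$ is bounded away from $1$ along some subsequence if and only if $\log L_i/\Phi_{n_i}$ is bounded along some subsequence.

The codes we constructed have deterministic decoders, and the converses allow stochastic ones. This proves the last assertion.
\end{IEEEproof}

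\section{Some results on signal and noise subspaces}\label{sec:profiles}

\subsection{The subspaces of a set of inputs}

Let $\cH=\{\vv\in\mathbb R^{\cY}:\sum_yv_y=0\}$, a space of dimension $d$. For nonempty $S\subseteq\cX$, define
\begin{align*}
A(S)&=\cH\cap\spn\{\vu_a:a\in S\},\\
B(S)&=\spn\{\ve_y-\ve_{y'}:\ y,y'\in\supp(\vu_a)\text{ for some }a\in S\}.
\end{align*}
The inputs in $S$ move the mean output along $A(S)$ and create noise along $B(S)$. We have $\dim A(S)=r(S)-1$. The space $B(S)$ consists of the vectors supported on $\cY(S)$ that sum to zero on each component of the support graph. So $\dim B(S)=|\cY(S)|-\beta(S)$. For $S\subseteq T$, put
$$\chi(S,T)=\dim\big(A(T)\cap B(S)\big)-\dim\big(A(S)\cap B(S)\big)\ge0 .$$
This quantity is nondecreasing in $T$.

The \emph{closure} of $S$ is $\overline S=\{a:B(\{a\})\subseteq B(S)\}$, and $S$ is \emph{closed} if $\overline S=S$. Since $B(\overline S)=B(S)$, every closure is closed.

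\begin{lemma}\label{lem:lin}
Let $\emptyset\ne S\subseteq T\subseteq\cX$.
\begin{enumerate}[label=(\alph*)]
\item $2\gamma(S)=2\dim A(S)-\dim(A(S)\cap B(S))$.
\item $\chi(S,T)=r(T)-r(S)-r(T|S)$. In particular, $S\prec T$ implies $\chi(S,T)=0$.
\item If $S\ne T$ are both closed and optimal, and $\chi(S,T)=0$, then $S\prec T$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $V$ be the space of vectors in $\spn\{\vu_a:a\in T\}$ that vanish outside $\cY(S)$. Its dimension is $r(T)-r(T|S)$. Map each vector of $V$ to its sums over the $\beta(S)$ components of the support graph of $S$. This map is onto $\mathbb R^{\beta(S)}$, because each $\vu_a$, $a\in S$, goes to the unit vector of its component. Its kernel is $A(T)\cap B(S)$. Hence
$$\dim\big(A(T)\cap B(S)\big)=r(T)-r(T|S)-\beta(S).$$
The case $T=S$ gives (a), and subtracting that case gives (b).

For (c), it suffices by (b) to show that $r(T)>r(S)$. Otherwise $S$ and $T$ have the same row space, so $\cY(S)=\cY(T)$. Optimality gives $\beta(S)=\beta(T)$. Then $B(S)\subseteq B(T)$ have equal dimensions, and $T\subseteq\overline S=S$, a contradiction.
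\end{IEEEproof}

\subsection{Profiles}

From now on $n\ge4q$, and $K\ge1$ is the integer defined by
\begin{equation}\label{eq:K}
q\,4^K\le n<q\,4^{K+1}.
\end{equation}
A \emph{profile} is a sequence $\vS=(S_1,\dots,S_K)$ with $\cX\supseteq S_1\supseteq\dots\supseteq S_K\ne\emptyset$. The \emph{level} of an input is $\ell(a)=|\{k:a\in S_k\}|$. Informally, input $a$ may be used up to about $4^{\ell(a)}$ times. The \emph{deficit} of $\vS$ is
\begin{equation}\label{eq:deficit}
\Delta(\vS)=\sum_{k=1}^K\Big[2\big(\gamma-\gamma(S_k)\big)+\chi\big(S_k,S_{\lceil k/2\rceil}\big)\Big].
\end{equation}
Each summand is a nonnegative integer.

Any two chains of subspaces have a common adapted basis (Appendix~\ref{app:basis}). So $\cH$ has a basis $\vh_1,\dots,\vh_d$ such that every $A(S_k)$ and every $B(S_k)$ is spanned by a subset of it. We fix one such basis for each chain of distinct subsets of $\cX$, and use it for every profile made up of those subsets. Only finitely many bases occur, so constants that depend on the basis are uniform in $n$ and $\vS$.

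Write $\vv=\sum_iv^{(i)}\vh_i$ for $\vv\in\cH$, and define
$$\alpha_i=|\{k:\vh_i\in A(S_k)\}|,\qquad \nu_i=|\{k:\vh_i\in B(S_k)\}|,\qquad \nS{\vv}=\max_i2^{-\nu_i}|v^{(i)}| .$$
For $k\in[1:K]$, we then have
\begin{equation}\label{eq:coord}
A(S_k)=\spn\{\vh_i:\alpha_i\ge k\},\qquad B(S_k)=\spn\{\vh_i:\nu_i\ge k\}.
\end{equation}
The next lemma says that coordinate $i$ has noise of order at most $2^{\nu_i}$ and signal range of order at most $4^{\alpha_i}$.

\begin{lemma}\label{lem:size}
Let $\vS$ be a profile and $\rho>0$.
\begin{enumerate}[label=(\alph*)]
\item Let $\vz$ be a nonnegative integer vector with $z_a\le\rho4^{\ell(a)}$ for all $a$, and let $\vZ\sim W_\vz$. Then $\E\nS{\vZ-\vz U}^2\le C\rho$.
\item Let $\vt,\vt'\in\Nqn$ satisfy $|t_a-t'_a|\le\rho4^{\ell(a)}$ for all $a$. Then $|((\vt-\vt')U)^{(i)}|\le C\rho4^{\alpha_i}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
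(a) The vector $\vZ-\vz U$ is a sum of independent, centered, bounded terms. For each $a$ there are $z_a$ terms of the form $\ve_Y-\vu_a$ with $Y\sim\vu_a$, and these lie in $B(\{a\})$. By~\eqref{eq:coord}, their $i$th coordinate vanishes unless $\ell(a)\le\nu_i$. So the $i$th coordinate of the sum has variance at most $C\sum_{a:\ell(a)\le\nu_i}z_a\le C\rho4^{\nu_i}$. Divide by $4^{\nu_i}$ and sum over $i$.

(b) Fix $a^*\in S_K$. As $\vt$ and $\vt'$ have the same sum, $(\vt-\vt')U=\sum_a(t_a-t'_a)(\vu_a-\vu_{a^*})$. If $\ell(a)\ge1$, then $\vu_a-\vu_{a^*}\in A(S_{\ell(a)})$. By~\eqref{eq:coord}, only inputs with $\ell(a)\le\alpha_i$ contribute to coordinate $i$.
\end{IEEEproof}

The product of the ratios of signal range to noise is governed by the deficit.

\begin{lemma}\label{lem:exp}
For every profile,
$$\sum_{i=1}^d\big(2\alpha_i-\min\{2\alpha_i,\nu_i\}\big)=2\gamma K-\Delta(\vS).$$
\end{lemma}

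\begin{IEEEproof}
By~\eqref{eq:coord}, $\sum_i\alpha_i=\sum_k\dim A(S_k)$. Also, $\min\{2\alpha_i,\nu_i\}\ge k$ if and only if $\alpha_i\ge\lceil k/2\rceil$ and $\nu_i\ge k$. Since $\nu_i\le K$, this gives
$$\sum_i\min\{2\alpha_i,\nu_i\}=\sum_{k=1}^K\dim\big(A(S_{\lceil k/2\rceil})\cap B(S_k)\big).$$
By Lemma~\ref{lem:lin}(a), the sum in the statement equals $\sum_k[2\gamma(S_k)-\chi(S_k,S_{\lceil k/2\rceil})]$. Now use~\eqref{eq:deficit}.
\end{IEEEproof}

\section{Effect of a change in the input composition on the output distribution}\label{sec:change}

We begin with a standard smoothness estimate for the multinomial distribution. It replaces the corresponding bound in~\cite{SD2}, which carries a power of $\log n$.

\begin{lemma}\label{lem:mult}
If $y\ne y'$ lie in $\supp(\vu)$, then
$$\tv\big(\mathrm{M}_{(m,\vu)}*\delta_{\ve_y},\ \mathrm{M}_{(m,\vu)}*\delta_{\ve_{y'}}\big)\le\frac12\sqrt{\frac{1/u_y+1/u_{y'}}{m+1}} .$$
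\end{lemma}

\begin{IEEEproof}
We have $\mathrm{M}_{(m,\vu)}(\vw-\ve_y)=\mathrm{M}_{(m+1,\vu)}(\vw)\,w_y/((m+1)u_y)$. So the distance equals
$$\frac1{2(m+1)}\,\E\left|\frac{w_y}{u_y}-\frac{w_{y'}}{u_{y'}}\right|,\qquad\vw\sim\mathrm{M}_{(m+1,\vu)}.$$
The variable inside the absolute value is a sum of $m+1$ independent terms of mean $0$ and variance $1/u_y+1/u_{y'}$. Apply the Cauchy--Schwarz inequality.
\end{IEEEproof}

For $\vt\in\Nqn$ and $k\in[1:K]$, let $R_k=\{a:t_a\ge4^k\}$. These sets are nonempty by~\eqref{eq:K}. The \emph{profile of $\vt$} is defined by $S_k=\overline{R_k}$, and it consists of closed sets. Taking closures lets us ignore the scale of an input whose noise is already covered by other inputs. With this profile,
\begin{equation}\label{eq:box}
t_a<4q\cdot4^{\ell(a)}\quad\text{for all }a .
\end{equation}
Indeed, if $\ell(a)<K$ then $a\notin R_{\ell(a)+1}$, and if $\ell(a)=K$ then~\eqref{eq:K} applies.

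\begin{lemma}\label{lem:cont}
Let $\vt,\vt'\in\Nqn$, let $\vS$ be the profile of $\vt$, and let $0<\eta\le1/2$. Suppose that
$$|t_a-t'_a|\le\eta4^{\ell(a)}\ \text{ for all }a,\qquad \nS{(\vt-\vt')U}\le\eta .$$
Then $\tv(W_\vt,W_{\vt'})\le C\sqrt\eta$.
\end{lemma}

\begin{IEEEproof}
Let $s_a=\min\{t_a,t'_a\}$. We first show that
\begin{equation}\label{eq:shift}
\tv(W_\vs,W_\vs*\delta_\vv)\le C\nS{\vv}\quad\text{for every integer vector }\vv\in\cH .
\end{equation}

{\it Step 1: A spanning tree.} We build a basis $\vg_1,\dots,\vg_d$ of $\cH$ from vectors of the form $\ve_y-\ve_{y'}$, and give each $\vg_j$ a label $\tau_j$. Start with the empty set. For $k=K,K-1,\dots,1$, extend the current set to a basis of $B(S_k)=B(R_k)$, using vectors $\ve_y-\ve_{y'}$ with $y,y'\in\supp(\vu_a)$ and $a\in R_k$. Give the new vectors the label $k$. At the end, extend to a basis of $\cH$ by arbitrary vectors $\ve_y-\ve_{y'}$, with label $0$.

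Consider a vector with label $k\ge1$, and the input $a\in R_k$ that supplied it. If $k<K$, the vector is not in $B(S_{k+1})$, so $a\notin S_{k+1}$. Thus $\ell(a)=k$ in all cases, and $s_a\ge4^k-\eta4^k\ge4^k/2$. Since $\mathrm{M}_{(s_a,\vu_a)}$ is a convolution factor of $W_\vs$, Lemma~\ref{lem:mult} gives
\begin{equation}\label{eq:edge}
\tv(W_\vs,W_\vs*\delta_{\pm\vg_j})\le C2^{-\tau_j}.
\end{equation}
This bound is trivially true for $\tau_j=0$ as well.

{\it Step 2: General shifts.} The pairs $\{y,y'\}$ that define the $\vg_j$ form a spanning tree on $\cY$. Write $\vv=\sum_jp_j(\vv)\vg_j$ for $\vv\in\cH$. Up to sign, $p_j(\vv)$ is the sum of the entries of $\vv$ on one side of the $j$th edge. So $|p_j(\vv)|\le\|\vv\|_1$, and $p_j(\vv)$ is an integer when $\vv$ is an integer vector. By~\eqref{eq:edge} and the triangle inequality, the left side of~\eqref{eq:shift} is at most
$$C\sum_j|p_j(\vv)|2^{-\tau_j}\le C\sum_i|v^{(i)}|\sum_j|p_j(\vh_i)|2^{-\tau_j}.$$
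If $\nu_i\ge1$, then $\vh_i\in B(S_{\nu_i})$, so $p_j(\vh_i)=0$ unless $\tau_j\ge\nu_i$. For every $i$, the inner sum is therefore at most $C2^{-\nu_i}$. This proves~\eqref{eq:shift}.

{\it Step 3: Comparing the outputs.} Put $\vz=\vt-\vs$ and $\vz'=\vt'-\vs$. Let $\vZ\sim W_\vz$ and $\vZ'\sim W_{\vz'}$ be independent. Then $W_\vt=W_\vs*W_\vz$ and $W_{\vt'}=W_\vs*W_{\vz'}$, and $\vZ-\vZ'$ is an integer vector in $\cH$. By convexity and~\eqref{eq:shift},
$$\tv(W_\vt,W_{\vt'})\le C\,\E\nS{\vZ-\vZ'}\le C\Big(\E\nS{\vZ-\vz U}+\E\nS{\vZ'-\vz'U}+\nS{(\vt-\vt')U}\Big).$$
The first two terms are at most $C\sqrt\eta$ by Lemma~\ref{lem:size}(a), and the third is at most $\eta$.
\end{IEEEproof}

\section{Partition of the input compositions and proof of Proposition~\ref{prop:cover}}\label{sec:partition}

\subsection{Counting profiles of a given deficit}

\begin{lemma}\label{lem:count}
For each integer $D\ge0$, at most $C(D+1)^qK^\kappa$ profiles of closed sets have deficit $D$.
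\end{lemma}

\begin{IEEEproof}
Take such a profile. Call $k$ \emph{good} if the $k$th summand of~\eqref{eq:deficit} is zero. At most $D$ indices are not good. A \emph{run} is a maximal interval of indices on which $S_k$ is constant, and there are at most $q$ runs.

Put $x_j=(D+1)(q+1)^j$. One of the $q+1$ disjoint intervals $(x_j,x_{j+1}]$, $j\in[0:q]$, contains no run length. Fix such a $j$. Call a run \emph{short} if its length is at most $x_j$, and \emph{long} otherwise. A long run has length greater than $x_{j+1}>D$. It contains a good index, so its set is optimal.

Consider two long runs with only short runs between them. Let the earlier one have set $T$ and end at index $p$, and let the later one have set $S\subsetneq T$. Then $p>(q+1)x_j$. Among the first $D+1$ indices of the later run there is a good index $k$, and
$$k\le p+(q-2)x_j+D+1\le2p .$$
Hence $S_{\lceil k/2\rceil}\supseteq T$, and $\chi(S,T)\le\chi(S_k,S_{\lceil k/2\rceil})=0$. Lemma~\ref{lem:lin}(c) gives $S\prec T$. So the sets of the long runs form a chain of optimal sets under $\prec$, and there are at most $\kappa+1$ long runs.

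A profile is determined by the sets and the lengths of its runs. There are at most $C$ ways to choose the sets and to specify which runs are long. The short lengths can be chosen in at most $x_q^{\,q}\le C(D+1)^q$ ways. All lengths add up to $K$, so the long ones can then be chosen in at most $K^\kappa$ ways.
\end{IEEEproof}

\subsection{The partition}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:cover}]
Let $0<\eta\le1/2$. First divide $\Nqn$ according to the profile. For each profile $\vS$ that occurs, fix a composition $\vt^0$ with that profile. Divide the compositions with profile $\vS$ further according to the integers
$$\left\lfloor\frac{t_a}{\eta4^{\ell(a)}}\right\rfloor,\ a\in\cX,\qquad\text{and}\qquad\left\lfloor\frac{((\vt-\vt^0)U)^{(i)}}{\eta2^{\nu_i}}\right\rfloor,\ i\in[1:d].$$
Two compositions in the same cell satisfy the hypotheses of Lemma~\ref{lem:cont}. With $\eta=c\,\delta^2$ for a small enough $c$, their output distributions are within distance $\delta$.

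By~\eqref{eq:box}, each integer of the first kind takes at most $C/\eta$ values. By~\eqref{eq:box} and Lemma~\ref{lem:size}(b), the $i$th integer of the second kind takes at most
$$2+\frac{C}{\eta}\,2^{2\alpha_i-\nu_i}\le\frac{C}{\eta}\,2^{2\alpha_i-\min\{2\alpha_i,\nu_i\}}$$
values. By Lemma~\ref{lem:exp}, the profile $\vS$ contributes at most $C\eta^{-(q+d)}4^{\gamma K}2^{-\Delta(\vS)}$ cells. Summing with Lemma~\ref{lem:count}, and using $4^K\le n$, we obtain
$$N\le C\eta^{-(q+d)}4^{\gamma K}K^\kappa\sum_{D\ge0}(D+1)^q2^{-D}\le C\delta^{-2(q+d)}\Phi_n .$$
\end{IEEEproof}

\section{A communication code and proof of Proposition~\ref{prop:pack}}\label{sec:code}

Fix optimal sets $T_0\prec\dots\prec T_\kappa$. Choose $I\subseteq T_\kappa$ so that, for every $j$, the rows indexed by $I\cap T_j$ are a basis of the row space of $T_j$. Fix $a^*\in I\cap T_0$. Let $u_{\min}$ be the least positive entry of $U$, and fix an integer $J$ with $4^J>8q/u_{\min}$. Throughout this section $n$ is large.

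\subsection{Profiles of deficit zero}

Put $k_0=K$ and $k_{\kappa+1}=0$. Call $(k_1,\dots,k_\kappa)$ \emph{admissible} if each $k_j$ is a multiple of $J$ in the interval $(K/4^j,\,2K/4^j]$. There are at least $cK^\kappa$ admissible tuples, counting the empty tuple if $\kappa=0$. All of them satisfy $k_{j+1}\le k_j/2$.

An admissible tuple defines a profile by $S_k=T_j$ for $k_{j+1}<k\le k_j$. Inputs in $T_0$ have level $K$, and inputs in $T_j\setminus T_{j-1}$ have level $k_j$. If $S_k=T_j$ with $j<\kappa$, then $\lceil k/2\rceil>k_{j+1}/2\ge k_{j+2}$, so $S_{\lceil k/2\rceil}$ is $T_j$ or $T_{j+1}$. If $S_k=T_\kappa$, then $S_{\lceil k/2\rceil}=T_\kappa$. By Lemma~\ref{lem:lin}(b), $\Delta(\vS)=0$.

\subsection{Codewords for one profile}

Call $\vt\in\Nqn$ a \emph{candidate} if $t_a=0$ for $a\notin I$, and
$$\tfrac12\,4^{\ell(a)}<t_a\le4^{\ell(a)}\qquad\text{for }a\in I\setminus\{a^*\}.$$
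The remaining entry $t_{a^*}$ is determined by the others. By~\eqref{eq:K}, it lies between $4^K$ and $4q\cdot4^K$ for every choice of them. Since
$$\sum_{a\in I\setminus\{a^*\}}\ell(a)=\sum_k\big(|I\cap S_k|-1\big)=\sum_k\dim A(S_k)=\sum_i\alpha_i,$$
there are at least $2^{-q}\prod_i4^{\alpha_i}$ candidates.

For a candidate $\vt$, let $\cB_\vt$ be the set of output compositions $\vw$ with $\nS{\vw-\vt U}\le\Lambda$. By Lemma~\ref{lem:size}(a) and Markov's inequality, we can take $\Lambda=C/\sqrt\epsilon\ge1$ so that $W_\vt(\cB_\vt)\ge1-\epsilon/2$.

Suppose that $\cB_{\vt'}$ meets $\cB_\vt$, and put $\vv=(\vt'-\vt)U$. Then $|v^{(i)}|\le2\Lambda2^{\nu_i}$. Lemma~\ref{lem:size}(b) also gives $|v^{(i)}|\le C4^{\alpha_i}$. So $\vv$ lies in the box
$$|v^{(i)}|\le C\Lambda\,2^{\min\{2\alpha_i,\nu_i\}},\qquad i\in[1:d].$$
Two different candidates differ by a nonzero integer vector supported on $I$, and the rows indexed by $I$ are independent. The corresponding vectors $\vv$ therefore differ by at least $c$ in some coordinate. Hence $\cB_\vt$ meets $\cB_{\vt'}$ for at most $C\Lambda^d\prod_i2^{\min\{2\alpha_i,\nu_i\}}$ candidates $\vt'$. By greedy selection and Lemma~\ref{lem:exp}, there are at least
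\begin{equation}\label{eq:oneprofile}
c\,\Lambda^{-d}\prod_i2^{2\alpha_i-\min\{2\alpha_i,\nu_i\}}=c\,\Lambda^{-d}4^{\gamma K}\ge c\,\epsilon^{d/2}n^\gamma
\end{equation}
candidates whose sets $\cB_\vt$ are pairwise disjoint. These are the codewords of the profile.

\subsection{Combining the profiles}

For $j\in[1:\kappa]$, the relation $T_{j-1}\prec T_j$ provides an output $y_j\in\cY(T_j)\setminus\cY(T_{j-1})$. Suppose that a candidate is sent. Only inputs of level at most $k_j$, other than $a^*$, can produce $y_j$. Some input in $I\cap(T_j\setminus T_{j-1})$ does produce it, because $I\cap T_j$ spans the row space of $T_j$. So the count $w_{y_j}$ is a sum of independent indicators whose mean lies between $u_{\min}4^{k_j}/2$ and $q4^{k_j}$. Its variance is at most its mean. By Chebyshev's inequality,
\begin{equation}\label{eq:window}
\tfrac14u_{\min}4^{k_j}\le w_{y_j}\le2q\,4^{k_j}\qquad\text{for all }j\in[1:\kappa]
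\end{equation}
fails with probability at most $C4^{-K/4^\kappa}$. This is at most $\epsilon/2$ for large $n$. By the choice of $J$, no $\vw$ satisfies~\eqref{eq:window} for two different admissible tuples.

Take the codewords of all admissible tuples together. The decoding set of a codeword $\vt$ consists of the $\vw\in\cB_\vt$ that satisfy~\eqref{eq:window} for its tuple. These sets are disjoint, and each error probability is at most $\epsilon$. By~\eqref{eq:oneprofile}, the code has at least $c\,\epsilon^{d/2}n^\gamma K^\kappa\ge c\,\epsilon^{d/2}\Phi_n$ codewords.

Finally, a set of rank $1$ has $\gamma(S)=0$, so $r(T_0)\ge2$. Every codeword thus uses two different rows at least $4^K/2$ times each. For each output $y$, one of these rows has $u_{a,y}<1$. The probability of a constant output is therefore exponentially small in $n$. This proves Proposition~\ref{prop:pack}. \hfill$\blacksquare$

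\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

{\it Lower bounds:} For communication, use Proposition~\ref{prop:pack}. A communication code with maximal error probability $\min\{\lambda_1,\lambda_2\}$ is also an ID code with deterministic encoder and decoders, which gives the lower bound in part (i).

{\it Upper bound in part (i):} Apply Proposition~\ref{prop:cover} with $\delta=(1-\lambda_1-\lambda_2)/2$. The codewords $\vt_i$ and $\vt_j$ of different messages satisfy $f_j(\vt_j)-f_j(\vt_i)\ge2\delta$. By~\eqref{eq:ftv} they lie in different cells, so $L\le N$.

{\it Upper bound in part (ii):} Consider a code with codewords $\vt_1,\dots,\vt_M$ and average error probability at most $\epsilon$. Let $f_m(\vt)$ be the probability of decoding $m$ when $\vt$ is sent. These functions satisfy~\eqref{eq:ftv}, and $\sum_mf_m(\vt)\le1$. Apply Proposition~\ref{prop:cover} with $\delta=(1-\epsilon)/2$. Choose a representative in each cell, and let $\tilde\vt_m$ represent the cell of $\vt_m$. Then
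$$M(1-\epsilon)\le\sum_mf_m(\vt_m)\le M\delta+\sum_mf_m(\tilde\vt_m)\le M\delta+N,$$
because the messages sharing a representative contribute at most $1$ to the last sum. Hence $M\le2N/(1-\epsilon)$. The statements about capacity follow because $\log\Phi_n/\log n\to\gamma$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conclusion}

For every noisy permutation channel, the single quantity $\Phi_n=n^\gamma(\log n)^\kappa$ gives the order of the logarithm of the message size for stochastic identification. It also gives the order of the message size itself for deterministic identification and for reliable communication. Both parameters can be read from the ranks of submatrices of $U$ and from its pattern of zeros. For stochastic identification, the conditions for vanishing error and for the strong converse are necessary and sufficient.

We have not determined the leading constants. In particular, we do not know whether $\log L^*/\Phi_n$ converges for fixed error probabilities, or whether the factor $\log(1/\lambda_2)$ in Theorem~\ref{thm:main}(iv) can be removed. Our arguments leave both questions open even for the noiseless channel.

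\appendices

\section{Proof of Lemma~\ref{lem:alon}}\label{app:rank}

Let $k=\lceil12\mu^2N\rceil$, and let $F$ have entries $F_{ij}=G_{ij}^k$. Write $G_{ij}$ as an inner product of two vectors in $\mathbb R^N$ and expand its $k$th power in monomials. This shows that
$$\rank F\le\binom{N+k-1}{k}\le b:=\big(e(1+N/k)\big)^k .$$
The absolute value of the trace of a matrix is at most the sum of its singular values. By the Cauchy--Schwarz inequality,
$$L^2=(\operatorname{tr}F)^2\le\rank F\cdot\sum_{i,j}F_{ij}^2\le b\,(L+L^2\mu^{2k}).$$
We have $e\mu^2(1+N/k)\le e/16+e/12<1/2$, so $b\mu^{2k}\le1/2$. Hence $L\le2b\le\mu^{-2k}$. \hfill$\blacksquare$

\section{A basis adapted to two chains of subspaces}\label{app:basis}

This fact is a classical form of the Bruhat decomposition. Refine the two chains to complete flags $V_1\subset\dots\subset V_d=\cH$ and $V'_1\subset\dots\subset V'_d=\cH$. The \emph{height} of a nonzero vector is the least $i$ for which it lies in $V_i$. Start with a basis $\vh_1,\dots,\vh_d$ whose first $j$ vectors span $V'_j$ for each $j$.

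Process $\vh_2,\dots,\vh_d$ in order. As long as $\vh_j$ has the same height as an earlier vector, subtract from it the multiple of that vector which lowers its height. The vector $\vh_j$ stays outside $V'_{j-1}$, so it never becomes zero and the process stops. The first $j$ vectors still span $V'_j$. The heights are now distinct, so exactly $i$ basis vectors lie in $V_i$, and they span it. \hfill$\blacksquare$

\end{document}
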